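# Sketching matrices with sparse singular vectors: the optimal measurement rate in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Venkataramanan recover a matrix of fixed rank $r$ with $k$-sparse singular vectors from $O(rk^2/\log k)$ linear measurements when the supports are disjoint, and from $O(rk^2)$ otherwise. We show that $(2+\varepsilon)rk$ real measurements suffice for arbitrary supports, and $(1+\varepsilon)rk$ for symmetric matrices, with expected decoding time $O(k)$. Both leading constants are optimal. For growing $r\le k$, we obtain $O(rk)$ measurements with time $O(r^2k)+2^{O(r)}$. Under arbitrary noise, $O(rk\log n)$ measurements give constant-factor Frobenius error in time $r^2k\,\mathrm{polylog}\,n+2^{O(r)}$. Assuming that LWE is subexponentially hard, no polynomial-time scheme attains this noisy guarantee for all ranks.

## 1. Problem and results

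Let $\mathcal M_{r,k}$ be the set of real $n_1\times n_2$ matrices of rank at most $r$ that have a singular value decomposition (SVD)
$$X=\sum_i\sigma_iu_iv_i^T=U\Sigma V^T,\qquad \sigma_i>0,$$
in which every $u_i$ and $v_i$ has at most $k$ nonzero entries. The supports may overlap arbitrarily. Put $n=\max(n_1,n_2)$, and assume $r\le n$ and $2\le k\le n$.

A *scheme* consists of a random linear map $\mathbb R^{n_1\times n_2}\to\mathbb R^m$, independent of the input, and a decoder. Guarantees hold for each fixed input. Recovering $X$ means outputting an SVD of it.

As in [LV], the following operations have unit cost: exact real arithmetic, rounding a number to an index, and looking up the random choices that define the sketch. A $d\times d$ eigendecomposition or SVD costs $O(d^3)$. We count real measurements, whereas [LV] counts complex ones.

### Previous results

**Message passing.** For fixed $r$ and disjoint supports, Liu and Venkataramanan [LV, Theorems 1 and 2] achieve $O(rk^2/\log k)$ measurements and time. Their failure probability is $\exp(-\Omega(k^{1-\delta}))$ for fixed $\delta>0$. For overlapping supports they use $O(rk^2)$ measurements and time $O((rk)^3)$, with failure probability $O(k^{-2})$. They ask for a better treatment of overlaps, and for guarantees and faster decoding under noise.

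**Nested sketches.** Bahmani and Romberg [BR], and Foucart, Gribonval, Jacques and Rauhut [FGJR], recover rank-$r$ matrices with $s$ nonzero rows and columns from $O(rs\log(en/s))$ measurements in time $\mathrm{poly}(n)$. The method of [BR] tolerates noise.

In our setting $s$ can be $rk$. Substituting an exact sparse-vector sketch removes the logarithm and gives $O(r^2k)$ measurements. We regard this bound as known and take it as the benchmark. It cannot be improved using only $r$ and $s$, since every $rk\times r$ matrix satisfies those two constraints. For positive semidefinite matrices of rank one, fast schemes with $O(k)$ measurements appear in [CBJC, PYLR].

**Exhaustive decoding and streaming.** Measurement counts governed by the dimension of the signal set are known without efficient decoders; see [LLB]. Woodruff and Yasuda [WY] study $(1+\varepsilon)$-approximation in Frobenius norm by sums of $r$ sparse rank-one matrices, not necessarily orthogonal. For constant $\varepsilon$, they use $O(rk\log n)$ measurements with an exponential search over a net. Their polynomial-time algorithms use $\widetilde O(r^2k^2)$ measurements for relative error and $\widetilde O(r^2k)$ for additive error.

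### New results

The first theorem determines the number of measurements in the setting of [LV], including its leading constant.

**Theorem 1 (fixed rank).** Fix $r\ge1$ and $\varepsilon>0$. For $k\ge k_0(r,\varepsilon)$ and all $n_1,n_2$, there is a scheme with
$$m\le(2+\varepsilon)rk$$
that recovers each $X\in\mathcal M_{r,k}$ with probability $1-e^{-\Omega(k/\log k)}$. Its expected decoding time is $O(k)$, and its worst-case time is $O(k^2/\log k)$. For symmetric $X$, it suffices to take $m\le(1+\varepsilon)rk$, and the decoder can return an eigendecomposition. Implied constants depend only on $r$ and $\varepsilon$.

Conversely, let $n_1,n_2\ge rk$. Any scheme that recovers every $X\in\mathcal M_{r,k}$ with positive probability has $m\ge r(2k-1)$. For symmetric matrices the bound is $m\ge rk$.

The expected time is also optimal in $k$, because the output can have $\Omega(k)$ nonzero entries. In the next two upper bounds, all constants are absolute.

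**Theorem 2 (growing rank).** The following schemes recover their input with probability $1-e^{-\Omega(k/\log k)}$.

(a) For integers $1\le t\le r\le k$, there is a scheme for $\mathcal M_{r,k}$ with $m=O(r^2k/t)$ and expected time $O(r^3k/t+4^tr^5)$.

(b) If the $u_i$ have disjoint supports, and so do the $v_i$, then $O(rk)$ measurements and expected time $O(rk)$ suffice for all $r,k$.

Taking $t=r$ in (a) gives the optimal order $m=O(rk)$. Taking $t=\min(r,\lceil\log_4k\rceil)$ gives $m=O(rk+r^2k/\log k)$ in time polynomial in $r$ and $k$.

Call a scheme *$C$-robust* if, for each $X_0\in\mathcal M_{r,k}$ and each matrix $W$, its output on $X=X_0+W$ satisfies
$$\|\widehat X-X_0\|_F\le C\|W\|_F$$
with probability at least $2/3$. The decoder is told nothing about $W$.

**Theorem 3 (noise).** For integers $1\le t\le r\le k$, there is an $O(1)$-robust scheme, with output of rank at most $r$, that has
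$$m=O\big((r^2k/t)\log n\big),\qquad \text{time }(r^3k/t)\,\mathrm{polylog}\,n+O(4^tr^6).$$
If $n_1=n_2=n\ge rk$, every $C$-robust scheme has $m=\Omega_C(rk\log(en/(rk)))$.

Thus $t=r$ gives the optimal order whenever $n\ge(rk)^{1+\Omega(1)}$. The last theorem shows, conditionally, that the exponential term cannot be made polynomial. Its assumption is stated in Section 6.

**Theorem 4 (hardness).** Assume $\mathrm{LWE}(c)$ for some $c\in(1/2,1)$. Fix $C$ and $0<\theta<2-1/c$. There is no $C$-robust scheme with $\mathrm{poly}(n)$ sampling, sketching and decoding time that has
$$m\le rk\exp((\log n)^\theta)$$
for all $r\le k\le n$ with $n$ large. In particular, $m=rk\,\mathrm{polylog}\,n$ is impossible in polynomial time.

**Scope.** Theorems 1 and 2 rely on exact arithmetic, and the constants are large, especially the time constant in Theorem 1. Theorem 3 concerns a smaller class than [WY] and gives a constant factor rather than $1+\varepsilon$. Its output need not have $k$-sparse singular vectors. We leave open whether noiseless recovery from $O(rk)$ measurements is possible in polynomial time for every $r$.

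**Notation.** We write $M^+$ for the pseudoinverse and $\mathrm{col}(M)$ for the column space. The Euclidean distance from $x$ to the set of $K$-sparse vectors is $\mathrm{tail}_K(x)$.

## 2. Two tools

The first tool is the usual reconstruction from two range sketches; compare [CW].

**Lemma 5.** Let $X\in\mathcal M_{r,k}$, and let $G,H$ be standard Gaussian matrices with $r$ columns. Put $Y=XG$ and $Y'=X^TH$. Almost surely, $\mathrm{col}(Y)=\mathrm{col}(U)$, $\mathrm{col}(Y')=\mathrm{col}(V)$, and
$$X=Y(H^TY)^+Y'^T. \tag{1}$$
Suppose that $Y=ZD$ and $Y'=Z'D'$ are given in factored form, where $Z$ and $Z'$ each have $r$ columns, all $K$-sparse. Then an SVD of $X$ can be computed in expected time $O(r^2K+r^3)$. For symmetric $X$, one may take $H=G$ and compute an eigendecomposition.

*Proof.* Almost surely, $V^TG$ has full row rank and $H^TU$ has full column rank. This gives the column spaces, and also
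$$(H^TY)^+=(V^TG)^+\Sigma^{-1}(H^TU)^+,$$
which proves (1).

Group the nonzero entries of $Z$ and $Z'$ by row, using hashing. Then $H^TZ$, $Z^TZ$ and $Z'^TZ'$ each cost $O(r^2K)$. The Gram matrices give orthonormal bases $Q=ZE$ and $Q'=Z'E'$ of $\mathrm{col}(Z)$ and $\mathrm{col}(Z')$. Use (1) to form $Q^TXQ'$, decompose this small matrix, and multiply back at cost $O(r^2K)$. In the symmetric case take $Q'=Q$. ∎

The second tool is a variant of the peeling sketches of [GM, BJCC, LYPPR].

**Lemma 6.** For $K\ge4$ there is a random matrix $A=\binom{A_1}{A_2}$ with $O(K)$ rows and $n$ columns, and there are decoders Fast and Slow, reading $A_1x$ and $A_2x$ respectively, with the following properties.

1. For each fixed $x$, each decoder almost surely either returns $x$ or reports failure.
2. Fast takes time $O(K)$, and each column of $A_1$ has $O(1)$ nonzeros. Slow takes time $O(K^2/\log K)$, and each column of $A_2$ has $O(K/\log K)$ nonzeros.
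3. If $x$ is $K$-sparse, Fast fails with probability at most $K^{-5}$, and Slow with probability at most $2^{-K/\log_2K}$.

*Proof.* Round $K$ up to a power of two. Draw independent Gaussians $\gamma_a$. A *table* hashes the coordinates independently and uniformly into cells. Each cell stores $\sum\gamma_ax_a$ and $\sum a\gamma_ax_a$ over its coordinates.

Almost surely, the following holds for every nonempty $J\subseteq\mathrm{supp}(x)$. The first sum over $J$ is nonzero, and the second sum divided by the first lies in $[n]$ exactly when $|J|=1$. So we can recognize a cell containing one remaining nonzero coordinate, read off that coordinate, and subtract it.

Both decoders stop after finding at most $K$ coordinates. They report success only if the remaining cell sums are zero. This proves property 1.

Fast peels eight tables of $16K$ cells each, keeping a queue of singleton cells. On a $K$-sparse input, it gets stuck only if some $s\ge2$ coordinates have no singleton among them in any table. Insert these coordinates one at a time. In each table, at least $s/2$ must land in an already occupied cell. This has probability at most $2^s(s/(16K))^{s/2}=(s/(4K))^{s/2}$. Hence the failure probability is at most
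$$\sum_{s=2}^K\binom Ks\Big(\frac s{4K}\Big)^{4s}\le\sum_{s=2}^K\Big(\frac s{4K}\Big)^{3s}\le K(2K)^{-6}.$$

For Slow, put $\ell=\lceil K/\log_2K+\log_2K\rceil$. For each $h=K,K/2,\dots,1$, use $\lceil\ell/h\rceil$ tables of $256h$ cells. This makes $O(K/\log K)$ tables and $O(K)$ cells in total. Process the tables in order: subtract the coordinates already found, then read all singletons. Each table costs $O(K)$.

Suppose at most $h$ coordinates remain before a table with $256h$ cells. If more than $h/2$ remain afterwards, then more than $h/4$ landed in occupied cells. This has conditional probability at most $2^h256^{-h/4}=2^{-h}$. So level $h$ fails to reduce the number to $h/2$ with probability at most $2^{-\ell}$. A union bound over the levels finishes the proof. ∎

## 3. Proof of Theorem 1

We may assume $\varepsilon\le1$. By Lemma 5, it suffices to recover $Y=XG$ from $(1+O(\varepsilon))rk$ measurements, with an absolute constant in $O(\varepsilon)$. We then repeat the construction for $X^TH$, unless $X$ is symmetric, and rescale $\varepsilon$.

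Condition on $G$. Let $\mathcal R$ be the set of nonzero rows of $X$. It is the union of the supports of the $u_i$, so $|\mathcal R|\le rk$. Almost surely $Y_{a1}\ne0$ for all $a\in\mathcal R$.

We hash the rows into blocks of constant expected load. Within a block, we find the row values using the sparse spanning set of $\mathrm{col}(Y)$. One further measurement then reveals all the row indices of that block.

### The sketch

We will choose integers $b$ and $N$ depending only on $r$ and $\varepsilon$. Put $s=\lceil(1+\varepsilon)b\rceil$. Assign each row $a$, independently and uniformly, a block $\beta(a)\in[\lceil k/b\rceil]$ and a slot $\pi(a)\in[N]$.

Let $\Pi_j$ be the $N\times n_1$ matrix whose $a$th column is $e_{\pi(a)}$ if $\beta(a)=j$, and zero otherwise. Put
$$Y_j=\Pi_jY,\qquad w_a=(4n)^{2\pi(a)}Y_{a1}.$$
Draw an $(s+r)\times N$ Gaussian matrix $\Gamma$. Independently draw $A$ from Lemma 6 with $K=\lceil\varepsilon k\rceil$. Measure $AY$ and, for every block $j$,
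$$\Gamma Y_j\qquad\text{and}\qquad \tau_j=\sum_{\beta(a)=j}a\,w_a .$$
All of these are linear in $X$. If $b\ge(r+2)/\varepsilon$ and $k$ is large, their number is
$$\lceil k/b\rceil\big(r(s+r)+1\big)+O(rK)\le(1+O(\varepsilon))rk.$$

### Decoding one block

Call a block *good* if both of the following hold.

- It contains at most $s$ elements of the support of each $u_i$.
- Any two distinct rows $a,a'\in\mathcal R$ in it have different slots, and $|w_a|$ and $|w_{a'}|$ differ by a factor of at least $4n$.

Let $j$ be a good block.

*Values.* For an $s$-element set $J\subseteq[N]$, let $\mathbb R^J$ be the vectors supported on $J$. The space $\mathbb R^J+\mathrm{col}(Y_j)$ has dimension at most $s+r$ and does not depend on $\Gamma$. Hence $\Gamma$ is almost surely injective on each of these finitely many spaces. It follows that
$$\{z\in\mathbb R^J:\Gamma z\in\mathrm{col}(\Gamma Y_j)\}=\mathbb R^J\cap\mathrm{col}(Y_j). \tag{2}$$

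The decoder computes the left side of (2) for every $J$. The vectors $\Pi_ju_i$ are $s$-sparse and span $\mathrm{col}(Y_j)$. So the sum of the computed spaces is $\mathrm{col}(Y_j)$. Since $\Gamma$ is injective on this known space, $\Gamma Y_j$ determines $Y_j$.

The slots are distinct. We therefore know the rows $Y_a$ and the numbers $w_a$ for all $a\in\mathcal R$ in the block, but not yet the indices $a$.

*Indices.* Take the $w_a$ of largest absolute value. Then
$$\left|\frac{\tau_j}{w_a}-a\right|\le n\sum_{i\ge1}(4n)^{-i}\le\frac13 .$$
Rounding gives $a$. Subtract $aw_a$ from $\tau_j$ and repeat.

Thus a good block is decoded exactly, in time depending only on $r$ and $\varepsilon$.

Run this procedure on every block. Discard a block's output if the procedure breaks down, returns more than $rs$ rows, or returns an invalid index. Let $\widetilde Y$ be the sum of the outputs.

### Correcting the bad blocks

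Let $D$ be the number of rows of $\mathcal R$ in bad blocks. Each bad block contains such a row and outputs at most $rs$ rows. So $Y-\widetilde Y$ has at most $(rs+1)D$ nonzero rows.

Fix $a\in\mathcal R$. The load of $u_i$ in the block of $a$ is stochastically at most $1+\mathrm{Bin}(k,b/k)$. By Chernoff's bound, it exceeds $s$ with probability at most $e^{-\varepsilon^2b/3}$.

Now consider two rows of $\mathcal R$ in one block, and fix the slot of the first. One slot of the second causes a collision. At most one slot violates the separation condition, because consecutive slots change the weight by a factor $(4n)^2$. A block with admissible loads has at most $(rs)^2/2$ pairs. Hence the block of $a$ is bad with probability at most
$$p_0=re^{-\varepsilon^2b/3}+(rs)^2/N .$$

Choose $b\ge(r+2)/\varepsilon$, and then $N\ge s$, so large that $(rs+1)rp_0\le\varepsilon/2$. Then $\mathbb E[(rs+1)D]\le\varepsilon k/2$.

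Each block contributes between $0$ and $rs$ to $|\mathcal R|-D$. Reassigning one row therefore changes $D$ by at most $2rs$. McDiarmid's inequality, applied to the at most $rk$ assignments of rows in $\mathcal R$, gives
$$\Pr[(rs+1)D>\varepsilon k]\le e^{-\Omega(k)}.$$

Outside this event, every column of $Y-\widetilde Y$ is $K$-sparse. Moreover, $Y-\widetilde Y$ is independent of $A$. Compute $A_1(Y-\widetilde Y)$ and run Fast on its columns, at cost $O(k)$. Only if Fast fails, compute $A_2(Y-\widetilde Y)$ and run Slow, at cost $O(k^2/\log k)$.

Slow is needed with probability at most $e^{-\Omega(k)}+rK^{-5}$, so the expected time is $O(k)$. The failure probability is $e^{-\Omega(k/\log k)}$. Lemma 5, with sparsity $rk$, finishes the decoding. Its hashing step takes worst-case time $O(k\log k)$ if the buckets are stored as balanced trees.

### The converse

Consider block-diagonal matrices with $r$ blocks $x_i(1,y_i^T)$, where $x_i\in(0,1)^k$ and $y_i\in(0,1)^{k-1}$. This is an injective polynomial parametrization of a subset of $\mathcal M_{r,k}$ by $(0,1)^d$, with $d=r(2k-1)$. In the symmetric case use blocks $x_ix_i^T$, so that $d=rk$.

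Suppose $m<d$, and fix the scheme's randomness. The map from parameters to sketches is polynomial. On an open set of full measure it has constant rank less than $d$. By the constant rank theorem, it is locally a coordinate projection there, with fibres of positive dimension.

The decoder is correct at no more than one point of each fibre. By Fubini's theorem, it is correct only on a null set. Averaging over the scheme's randomness shows that almost every matrix in the family has success probability zero. ∎

## 4. Growing rank

The search in Section 3 is expensive when $r$ grows. We replace it by a single search on a small sketch, which finds linear combinations of the columns of $Y$ that are sparse. By linearity, these combinations can be applied to $AY$ after the measurements have been taken.

Subsampled Gaussian rows were used in [NS] to estimate the tail of one vector. We need a guarantee for a whole subspace. Searching for a set of rows that avoids the support is the idea of information-set decoding [Pr].

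**Lemma 7.** Let $1\le t\le q$ be integers, and let $K=\lceil C_1qk/t\rceil$ for a large absolute constant $C_1$. There is a random $L\times n$ matrix $T$, with $L=O(q)$ and $\mathbb E\|Tx\|^2=\|x\|^2$, and a family $\mathcal I$ of $O(4^tq^2)$ subsets of $[L]$ with the following property.

For fixed $Y\in\mathbb R^{n\times q}$ and fixed $k$-sparse vectors $z_1,\dots,z_q$, with probability at least $1-2^{-t}/100$:

(i) $\mathrm{tail}_K(Y\lambda)^2\le2048\,\|T_IY\lambda\|^2$ for all $\lambda\in\mathbb R^q$ and all $I\in\mathcal I$;

(ii) for each $j$, some $I\in\mathcal I$ satisfies $T_Iz_j=0$.

Here $T_I$ consists of the rows of $T$ indexed by $I$.

*Proof.* For a large constant $C_0$, set
$$s=t+\lceil\log_2q\rceil+4,\qquad b=\lceil C_0q/s\rceil,\qquad L=2sb,\qquad p=\frac1{22bk}.$$
Then $2C_0q\le L=O(q)$ and $b\le(C_0+1)q/t$. So $pK\ge64$ if $C_1$ is large enough.

Let $T_{\ell a}=\delta_{\ell a}g_{\ell a}/\sqrt{Lp}$, with independent $\delta_{\ell a}\sim\mathrm{Bernoulli}(p)$ and $g_{\ell a}\sim N(0,1)$. Split the rows into $2s$ groups of size $b$. Let $\mathcal I$ consist of all unions of $s$ groups. Then $|\mathcal I|\le4^s=O(4^tq^2)$.

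*Property (ii).* A row meets the support of $z_j$ with probability at most $pk$. The probability that at least $s$ rows do so is at most
$$\binom Ls(pk)^s\le(2e/22)^s\le4^{-s}.$$
Otherwise, some $I\in\mathcal I$ avoids all these rows. The union bound over $j$ gives $q4^{-s}\le2^{-t}/200$.

*Property (i).* Fix $w$ with $\mathrm{tail}_K(w)>0$, and let $\omega$ be the $K$th largest absolute value of its entries. The variable $\Xi=\sum_a\delta_{\ell a}\min(w_a^2,\omega^2)$ satisfies
$$\mu:=\mathbb E\Xi=p\big(K\omega^2+\mathrm{tail}_K(w)^2\big),\qquad \mathrm{Var}\,\Xi\le\omega^2\mu\le\frac{\mu^2}{pK}.$$
By Chebyshev's inequality, $\Pr[\Xi<\mu/2]\le1/16$.

Given the $\delta_{\ell a}$, the entry $(Tw)_\ell$ is a centred Gaussian of variance at least $\Xi/(Lp)$. Also $\Pr[|N(0,1)|<1/16]\le1/16$. Hence
$$\Pr\left[(Tw)_\ell^2<\frac{\mathrm{tail}_K(w)^2}{512L}\right]\le\frac18. \tag{3}$$
This is trivially true when the tail is zero.

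The rows of $TY$ are independent and identically distributed in $\mathbb R^q$. The slabs $\{y:|\langle y,\lambda\rangle|<\vartheta\}$ are intersections of two halfspaces, so their VC dimension is at most some $v=O(q)$. By the Vapnik–Chervonenkis inequality [DGL, Chapters 12–13], every slab has empirical frequency within $1/8$ of its probability, except with probability
$$8(eL/v)^ve^{-L/2048}.$$
For large $C_0$, this is at most $2^{-q}/200\le 2^{-t}/200$.

Consequently, for all $\lambda$ simultaneously, at most $L/4$ rows satisfy the inequality inside (3) with $w=Y\lambda$. Each $I\in\mathcal I$ has $L/2$ rows, so it contains at least $L/4$ of the other rows. Summing their squares proves (i). ∎

### Proof of Theorem 2(a)

We describe the recovery of $Y=XG$, with $G$ as in Lemma 5. The matrix $X^TH$ is treated in the same way.

There is a basis $\lambda_1,\dots,\lambda_r$ of $\mathbb R^r$ for which every $z_j=Y\lambda_j$ is $k$-sparse: take preimages of the $u_i$ together with a basis of $\ker Y$.

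Apply Lemma 7 with $q=r$. Measure $TY$ for $R=\lceil k/t\rceil$ independent copies of $T$. Also measure $AY$, with $A$ from Lemma 6 for the same $K$. This uses $O(Rr^2+rK)=O(r^2k/t)$ measurements.

For each copy of $T$ in turn, do the following.

1. Compute $\ker(T_IY)$ for all $I\in\mathcal I$. If these kernels do not span $\mathbb R^r$, go to the next copy.
2. Choose an invertible matrix $\Lambda$, each of whose columns lies in one of the kernels.
3. Run Fast on the columns of $(AY)\Lambda$. Stop if all $r$ calls succeed.

If no copy succeeds, repeat with Slow.

Every $Y\Lambda$ is independent of $A$. So a successful attempt almost surely returns $Z=Y\Lambda$, and Lemma 5 applies to $Y=Z\Lambda^{-1}$.

Call a copy good if it satisfies (i) and (ii). For a good copy, (ii) shows that the kernels span, and (i) shows that $Y\Lambda$ has $K$-sparse columns. The probability that no copy is good is at most $2^{-k}/100$. Since $r\le k\le K/C_1$, the failure probability is at most
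$$2^{-k}/100+r2^{-K/\log_2K}=e^{-\Omega(k/\log k)}.$$

One attempt with Fast costs $\tau=O(4^tr^5+r^2K)$. The expected number of attempts up to the first good copy is $O(1)$. Further work is needed with probability at most $2^{-k}+rK^{-5}$, and costs $O(R(\tau+rK^2))$. Because $r,R\le k\le K=O(k^2)$, its expected cost is $O(\tau)$. ∎

### Proof of Theorem 2(b)

This case is elementary. Draw independent Gaussian vectors $g_1,g_2,h_1,h_2$. Recover the four $rk$-sparse vectors $y_j=Xg_j$ and $z_j=X^Th_j$ by Lemma 6, with $K$ a large constant multiple of $rk$. Use Slow only if Fast fails.

On the support of $u_i$, the entrywise ratio $y_2/y_1$ equals
$$\rho_i=\frac{\langle v_i,g_2\rangle}{\langle v_i,g_1\rangle}.$$
These labels are independent Cauchy variables, so they are almost surely distinct and identify the row blocks. Likewise $z_2/z_1$ identifies the column blocks.

Let $y^{(i)}$ and $z^{(i)}$ be the restrictions of $y_1$ and $z_1$ to the $i$th blocks. Then
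$$y^{(i)}=\sigma_i\langle v_i,g_1\rangle u_i,\qquad z^{(i)}=\sigma_i\langle u_i,h_1\rangle v_i .$$
The identity $\langle z^{(i)},g_2\rangle/\langle z^{(i)},g_1\rangle=\rho_i$ matches column blocks with row blocks. Finally,
$$\sigma_iu_iv_i^T=\frac{y^{(i)}(z^{(i)})^T}{\langle z^{(i)},g_1\rangle}.$$

To group the labels, place a label $\rho$ in bucket $\lceil r/(1+|\rho|)\rceil$. The variable $1/(1+|\rho|)$ has density at most $4/\pi$. So each label shares its bucket with $O(1)$ other distinct labels in expectation. The total expected time is $O(rk)$. ∎

## 5. Proof of Theorem 3

With noise, the chosen linear combinations must also be well conditioned. We select them by the barrier method of [BSS], with a cost function as in [BDM].

**Lemma 8.** Given positive semidefinite $q\times q$ matrices $Q_1,\dots,Q_J$, let $f(\lambda)=\min_i\lambda^TQ_i\lambda$. In time $O(Jq^4)$ one can, almost surely, find $\widehat\Lambda\in\mathbb R^{q\times6q}$ such that $\widehat\Lambda\widehat\Lambda^T\succeq I$ and
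$$\sum_jf(\widehat\lambda_j)\le24\sum_jf(\lambda_j)$$
for every matrix $\Lambda$ with $I\preceq\Lambda\Lambda^T\preceq2I$. Here $\widehat\lambda_j$ and $\lambda_j$ denote columns.

*Proof.* Fix such a $\Lambda$ and put $F=\sum_jf(\lambda_j)$. The algorithm does not use $\Lambda$. It maintains a matrix $B$ and a number $\ell$ with
$$B\succ\ell I,\qquad \mathrm{tr}(B-\ell I)^{-1}\le1/5,$$
starting from $B=0$ and $\ell=-5q$.

Put $R=(B-(\ell+1)I)^{-1}$. All eigenvalues of $B-\ell I$ are at least $5$. Therefore
$$R\succ0,\qquad \mathrm{tr}R\le\tfrac14,\qquad \mathrm{tr}R-\mathrm{tr}R^2\le\mathrm{tr}(B-\ell I)^{-1}.$$
Draw $\xi$ uniformly from $[1,3/2]$, and let $N=R^2/\mathrm{tr}R^2-\xi R$. Choose $v$ minimizing $f(v)$ subject to $v^TNv=1$. We explain below how to compute it.

We have $\sum_j\lambda_j^TN\lambda_j\ge1-2\xi\,\mathrm{tr}R\ge1/4$. So some $j$ has $\lambda_j^TN\lambda_j>0$ and $f(\lambda_j)\le4F\,\lambda_j^TN\lambda_j$. Rescaling this column shows that $f(v)\le4F$.

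The constraint gives $v^TR^2v\ge(1+v^TRv)\,\mathrm{tr}R^2$. By the Sherman–Morrison formula,
$$\mathrm{tr}\big(B+vv^T-(\ell+1)I\big)^{-1}=\mathrm{tr}R-\frac{v^TR^2v}{1+v^TRv}\le\frac15 .$$
So we may replace $(B,\ell)$ by $(B+vv^T,\ell+1)$. After $6q$ steps, $B\succ qI$. The vectors $v/\sqrt q$ form the required matrix, with total cost at most $24F$.

It remains to minimize $v^TQv$ subject to $v^TNv=1$, for each $Q=Q_i$. Since $R\succ0$, the form $N$ is nondegenerate on $\ker Q$ for all but finitely many $\xi$. If it has a positive direction there, the minimum is zero.

Otherwise $N$ is negative definite on $\ker Q$. Maximizing $v^TNv$ over the kernel component of $v$ leaves a Schur complement $N'$ on $(\ker Q)^\perp$. It has a positive direction because $\mathrm{tr}N>0$. A top eigenvector of $Q^{-1/2}N'Q^{-1/2}$ on that space then gives the minimizer. Each such problem costs $O(q^3)$. ∎

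We use two published facts.

**(G)** There is a constant $C_2$ with the following property. If $q\ge C_2d$, a $d\times q$ matrix with independent $N(0,1/q)$ entries has all singular values in $[0.9,1.1]$ with probability at least $0.999$ [DS].

**(S)** For $K\le n$, there is a random matrix $A$ with $O(K\log n)$ rows and a decoder running in time $K\,\mathrm{polylog}\,n$. For each $x$, with probability at least $1-n^{-2}$, it returns an $O(K)$-sparse $\widehat x$ with $\|\widehat x-x\|=O(\mathrm{tail}_K(x))$.

For (S), ExpanderSketch [LNNT] lists $O(K)$ indices that include all those with $|x_a|>\mathrm{tail}_K(x)/\sqrt K$. CountSketch [CCF] estimates the listed entries to the same accuracy. We pad vectors with zeros if $K>n$. Below $K=O(n^2)$, so padding affects only constants.

### The scheme

Let $q=\lceil C_2r\rceil$, and let $G$ have $q$ columns with independent $N(0,1/q)$ entries. Put $Y=XG$. Measure $TY$ and $AY$, with $T$ and $K$ from Lemma 7 and $A$ from (S). Make the same measurements of $X^T$, independently.

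Also measure $SXS'^T$, where $S$ and $S'$ have $q'=\lceil6C_2q\rceil$ rows with independent $N(0,1/q')$ entries. In total,
$$m=O(r^2+rK\log n)=O\big((r^2k/t)\log n\big).$$

The decoder has four steps.

1. Apply Lemma 8 to $f(\lambda)=\min_{I\in\mathcal I}\|T_IY\lambda\|^2$, obtaining $\widehat\Lambda$.
2. Decode the columns of $(AY)\widehat\Lambda$ by (S), obtaining $\widehat Z$.
3. Let $Q$ be an orthonormal basis of $\mathrm{col}(\widehat Z)$. Obtain $Q'$ from $X^T$ in the same way.
4. Compute $\widehat D=(SQ)^+(SXS'^T)((S'Q')^+)^T$. Output $Q[\widehat D]_rQ'^T$, where $[\cdot]_r$ denotes a best approximation of rank at most $r$.

Step 1 costs $O(4^tr^6)$. Keeping $Q$ and $Q'$ in factored form, as in Lemma 5, the other steps cost $r^2K\,\mathrm{polylog}\,n$.

### The error bound

Write $X_0=U\Sigma V^T$ and $\eta=\|W\|_F$. We use five probabilistic events for each side and three for Step 4. With suitable constants, each fails with probability at most $1/200$. So all hold with probability greater than $0.9$.

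By (G), the singular values of $M=V^TG$ lie in $[0.9,1.1]$. By Markov's inequality, $\|WG\|_F=O(\eta)$ and $\|TWG\|_F=O(\eta)$.

Let the columns of $E$ be an orthonormal basis of $\ker M$, and put $\Lambda=1.1\,[M^+\ \ E]$. Then
$$I\preceq\Lambda\Lambda^T\preceq2I,\qquad Y\Lambda=1.1\,[U\Sigma\ \ 0]+WG\Lambda .$$
Apply Lemma 7, conditionally on $G$, with $z_j$ the columns of $1.1\,[U\Sigma\ \ 0]$. Property (ii) gives
$$\sum_jf(\lambda_j)\le\|TWG\Lambda\|_F^2=O(\eta^2).$$
Lemma 8 and property (i) now give
$$\sum_j\mathrm{tail}_K(Y\widehat\lambda_j)^2=O(\eta^2).$$

The matrix $A$ is independent of $Y\widehat\Lambda$. By (S) and a union bound over the columns, $\|\widehat Z-Y\widehat\Lambda\|_F=O(\eta)$. Since $\widehat\Lambda\widehat\Lambda^+=I$ and $\|\widehat\Lambda^+\|\le1$, it follows that
$$\|\widehat Z\widehat\Lambda^+-Y\|_F=O(\eta).$$
Also $X_0=(Y-WG)M^+V^T$. Hence
$$\|(I-QQ^T)X_0\|_F\le\|X_0-\widehat Z\widehat\Lambda^+M^+V^T\|_F=O(\eta).$$
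The same argument applies to $X_0^T$ and $Q'$.

Put $D_0=Q^TX_0Q'$. The two one-sided bounds give $\|X_0-QD_0Q'^T\|_F=O(\eta)$. So $\Delta=X-QD_0Q'^T$ also has Frobenius norm $O(\eta)$.

The matrices $S,S'$ are independent of $Q,Q',\Delta$. By (G), $SQ$ and $S'Q'$ have smallest singular value at least $0.9$. By Markov's inequality, $\|S\Delta S'^T\|_F=O(\eta)$. Therefore
$$\|\widehat D-D_0\|_F=\big\|(SQ)^+S\Delta S'^T((S'Q')^+)^T\big\|_F=O(\eta).$$
Since $D_0$ has rank at most $r$, we have $\|[\widehat D]_r-D_0\|_F\le2\|\widehat D-D_0\|_F$. This proves the upper bound.

### The lower bound

We adapt the Gaussian channel argument of [PW]. Put $d=rk$ and $g=\lfloor n/d\rfloor$. If $g<16$, the claim follows from the converse in Theorem 1 by taking $W=0$. So assume $g\ge16$, and without loss of generality $C\ge1$.

Choose $d$ groups of $g$ matrix positions, with $k$ groups in each of the first $r$ columns and all positions in distinct rows. Form $X_0$ by placing a single $1$ in each group, uniformly and independently. Then $X_0\in\mathcal M_{r,k}$. Let $W$ have independent centred Gaussian entries of variance $1/(2000C^2g)$ on these positions.

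By robustness and Markov's inequality, $\|\widehat X-X_0\|_F^2\le d/20$ with probability at least $0.6$. Fix the scheme's randomness so that this remains true.

In each group, guess the position of the largest entry of $\widehat X$. A wrong guess contributes at least $1/2$ to the squared error. So the expected fraction of correct guesses is at least $0.6\cdot0.9>1/2$. By independence of the groups and Fano's inequality, the mutual information between $X_0$ and the sketch is at least $d(\frac12\log g-\log2)$.

On the other hand, we may orthonormalize the measurements on the chosen positions. The covariance of $X_0$ there is at most $I/g$. The Gaussian entropy bound therefore limits the mutual information to $\frac m2\log(1+2000C^2)$. Comparing the two bounds proves the claim. ∎

## 6. Proof of Theorem 4

**Assumption $\mathrm{LWE}(c)$.** Let $p=2\kappa^3+1$, and draw a secret $s$ uniformly from $\{0,1\}^\kappa$. An LWE sample is a pair $(a,b)$, where $a$ is uniform on $\{j/p:|j|\le\kappa^3\}^\kappa$ and
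$$b=\langle a,s\rangle+e\pmod1,\qquad e\sim N(0,\kappa^{-2}).$$
In a null sample, $b$ is instead uniform on $\mathbb R/\mathbb Z$ and independent of $a$. The assumption is that no algorithm running in time $2^{\kappa^c}$ distinguishes the two sources with advantage $2^{-\kappa^c}$ for all large $\kappa$.

This is the binary-secret form of the subexponential LWE assumption. See [DKR] for that assumption and [BLPRS] for the reduction from ordinary LWE to binary secrets. We make it for the real-arithmetic model used in this paper.

The proof approximates a periodic function by a polynomial on its typical inputs. Related ideas appear in [Da, AW]. This makes a pseudorandom matrix approximately low-rank plus sparse. We then embed that matrix near $\mathcal M_{r,k}$ without knowing the decomposition.

### The distinguisher

Suppose the scheme exists. Choose $\alpha\in(1/2,c)$ with $\theta<2-1/\alpha$. Put
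$$R=\kappa^\alpha,\quad d=\lceil R\log\kappa\rceil,\quad h=2\lceil e^{R^2/\kappa}\rceil,\quad M=h\binom{\kappa+d}d,\quad N=hM.$$
Use the scheme with $r=n_2=2M$, $k=3M$ and $n=n_1=N+2M$. Then $\log n=O(\kappa^\alpha\log^2\kappa)$, so $(\log n)^\theta=o(\log h)$. For large $\kappa$, this gives
$$m\le6M^2\exp((\log n)^\theta)\le NM/2 .$$

We first distinguish arrays $(b_{ij})_{i\le N,\,j\le M}$ with common vectors $a_i$. In the LWE case, column $j$ uses an independent secret $s_j$ and independent errors $e_{ij}$. In the null case, all $b_{ij}$ are independent and uniform.

Let $\phi(x)=\mathrm{dist}(x,\mathbb Z)$, and put $Y_{ij}=\phi(b_{ij})$.

Form the matrix whose $i$th row lists all monomials of degree at most $d$ in $a_i$. Split its rows into $h$ groups of size $M$. Replace each column by its $h$ restrictions to these groups, extended by zeros. The result is an $N\times M$ matrix $F$ with $M$-sparse columns.

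With $B=2^\kappa$, sketch and decode
$$X=\begin{pmatrix}BF&Y\\ B^3I_M&0\\ 0&B^3I_M\end{pmatrix}.$$
Let $\widehat Y$ be the upper right block of the output. Accept if $\|\widehat Y-Y\|_F\le\sqrt{NM}/100$.

### The LWE case

The function $\phi$ is $1$-Lipschitz. By Jackson's theorem, some polynomial $P$ of degree at most $d$ approximates it on $[-R,R]$ within $O(R/d)=o(1)$. Since $|P|\le1$ on $[-1,1]$, its coefficients are at most $2^{O(d)}$ in absolute value. Expanding in monomials gives an $M\times M$ matrix $\Gamma$ with
$$(F\Gamma)_{ij}=P(\langle a_i,s_j\rangle).$$

Write $Y=F\Gamma+S+E$, where $S$ equals $Y-F\Gamma$ at positions with $|\langle a_i,s_j\rangle|>R$ and is zero elsewhere.

Given $s_j$, these positions occur independently in column $j$. By Hoeffding's inequality, each has probability at most $2e^{-2R^2/\kappa}\le1/(2h)$. By Chernoff's bound, all columns of $S$ are $M$-sparse except with probability $Me^{-M/6}$.

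Also $|E_{ij}|\le|e_{ij}|+o(1)$. So $\|E\|_F=o(\sqrt{NM})$ with probability $1-o(1)$. The Frobenius norms of $F$, $\Gamma$ and $S$ are always at most $e^{O(\kappa^\alpha\log^2\kappa)}=B^{o(1)}$.

Define
$$Z=[BF\ \ S],\qquad J=\begin{pmatrix}0&\Gamma\\-\Gamma^T&0\end{pmatrix},\qquad Q=\exp(J/B).$$
The matrix $Q$ is orthogonal because $J$ is skew-symmetric. Expanding the exponential gives
$$\big\|ZQ-[BF\ \ \ F\Gamma+S]\big\|_F\le B^{-1+o(1)}. \tag{4}$$

Now put
$$\widetilde Z=\begin{pmatrix}Z\\ Q^T(B^6I-Z^TZ)^{1/2}\end{pmatrix},\qquad X_0=\widetilde ZQ .$$
We have $\widetilde Z^T\widetilde Z=B^6I$. The columns of $\widetilde Z$ are $3M$-sparse, and the rows of $Q$ have only $2M$ entries. So $X_0=B^3(\widetilde Z/B^3)Q$ is an SVD showing that $X_0\in\mathcal M_{r,k}$.

The lower block of $X_0$ differs from $B^3I$ by at most $\|Z\|_F^2/B^3=o(1)$ in Frobenius norm. Together with (4), this gives
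$$\|X-X_0\|_F\le\|E\|_F+o(1)=o(\sqrt{NM}).$$
By robustness, the distinguisher accepts with probability at least $2/3-o(1)$.

### The null case

Put $D=NM$, and condition on $F$ and on the scheme's randomness. Then $Y$ is uniform on $[0,1/2]^D$. Since $m\le D/2$, the matrix $\widehat Y$ is a function of an orthogonal projection of $Y$ of rank $D/2$.

The projected cube lies in a ball of radius $\sqrt D/2$. In each fibre, the accepted points lie in a ball of radius $\sqrt D/100$. A $j$-dimensional ball of radius $\varrho$ has volume at most $(2\pi e\varrho^2/j)^{j/2}$. By Fubini's theorem, the acceptance probability is at most
$$2^D(\pi e)^{D/4}(4\pi e/10^4)^{D/4}=(8\pi e/100)^{D/2}=o(1).$$

### Conclusion

The advantage is at least $1/2$ for large $\kappa$. To distinguish a single-secret source, place its $N$ samples in a uniformly random column. Generate the earlier columns as LWE with fresh secrets and the later columns as uniform. The acceptance probabilities telescope, giving advantage at least $1/(2M)$.

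The running time is $n^{O(1)}=2^{o(\kappa^c)}$, and $M=2^{o(\kappa^c)}$. This contradicts $\mathrm{LWE}(c)$. ∎

## References

- **[AW]** J. Alman and R. Williams. Probabilistic rank and matrix rigidity. STOC 2017.
- **[BDM]** C. Boutsidis, P. Drineas and M. Magdon-Ismail. Near-optimal column-based matrix reconstruction. *SIAM J. Comput.*, 2014.
- **[BJCC]** M. Bakshi, S. Jaggi, S. Cai and M. Chen. SHO-FA: Robust compressive sensing with order-optimal complexity, measurements, and bits. *IEEE Trans. Inf. Theory*, 2016.
- **[BLPRS]** Z. Brakerski, A. Langlois, C. Peikert, O. Regev and D. Stehlé. Classical hardness of learning with errors. STOC 2013.
- **[BR]** S. Bahmani and J. Romberg. Near-optimal estimation of simultaneously sparse and low-rank matrices from nested linear measurements. arXiv:1506.08159.
- **[BSS]** J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.*, 2012.
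- **[CBJC]** S. Cai, M. Bakshi, S. Jaggi and M. Chen. SUPER: Sparse signals with unknown phases efficiently recovered. ISIT 2014.
- **[CCF]** M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. *Theoret. Comput. Sci.*, 2004.
- **[CW]** K. Clarkson and D. Woodruff. Numerical linear algebra in the streaming model. STOC 2009.
- **[Da]** A. Daniely. Complexity theoretic limitations on learning halfspaces. STOC 2016.
- **[DGL]** L. Devroye, L. Györfi and G. Lugosi. *A Probabilistic Theory of Pattern Recognition*. Springer, 1996.
- **[DKR]** I. Diakonikolas, D. Kane and L. Ren. Near-optimal cryptographic hardness of agnostically learning halfspaces and ReLU regression under Gaussian marginals. arXiv:2302.06512.
- **[DS]** K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces I*, 2001.
- **[FGJR]** S. Foucart, R. Gribonval, L. Jacques and H. Rauhut. Jointly low-rank and bisparse recovery: questions and partial answers. arXiv:1902.04731.
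- **[GM]** M. Goodrich and M. Mitzenmacher. Invertible Bloom lookup tables. Allerton 2011.
- **[LLB]** Y. Li, K. Lee and Y. Bresler. Optimal sample complexity for stable matrix recovery. arXiv:1602.04396.
- **[LNNT]** K. G. Larsen, J. Nelson, H. L. Nguyen and M. Thorup. Heavy hitters via cluster-preserving clustering. arXiv:1604.01357.
- **[LV]** X. Liu and R. Venkataramanan. Sketching sparse low-rank matrices with near-optimal sample- and time-complexity using message passing. arXiv:2205.06228.
- **[LYPPR]** X. Li, D. Yin, S. Pawar, R. Pedarsani and K. Ramchandran. Sub-linear time support recovery for compressed sensing using sparse-graph codes. arXiv:1412.7646.
- **[NS]** V. Nakos and Z. Song. Stronger $\ell_2/\ell_2$ compressed sensing; without iterating. arXiv:1903.02742.
- **[Pr]** E. Prange. The use of information sets in decoding cyclic codes. *IRE Trans. Inf. Theory*, 1962.
- **[PW]** E. Price and D. Woodruff. $(1+\varepsilon)$-approximate sparse recovery. FOCS 2011.
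- **[PYLR]** R. Pedarsani, D. Yin, K. Lee and K. Ramchandran. PhaseCode: Fast and efficient compressive phase retrieval based on sparse-graph codes. *IEEE Trans. Inf. Theory*, 2017.
- **[WY]** D. Woodruff and T. Yasuda. Improved algorithms for low rank approximation from sparsity. arXiv:2111.00668.
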